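\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\eps{\varepsilon}
\renewcommand\leq{\leqslant}
\renewcommand\geq{\geqslant}
\renewcommand\hat{\widehat}
\renewcommand\Re{\operatorname{Re}}
\newcommand\supp{\operatorname{supp}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{claim*}{Claim}

\begin{document}

\title{The periodic tiling conjecture for functions fails on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a positive Schwartz function that tiles $\R$ by translations, but does not tile with any lattice or finite union of translated lattices, with any weight. This answers a question of Kolountzakis and Lev, and of Liu. The translation set is an arbitrarily small perturbation of $\Z$ whose Fourier spectrum contains no lattice.

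We also find the exact rate of decay at which the phenomenon stops. For regular $\omega$, there is an example of size $O(e^{-\omega(|x|)})$ with a translation set of bounded density if and only if $\int_1^\infty\omega(t)t^{-2}\,dt<\infty$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Tiling by a function}
Given $f\in L^1(\R^d)$ and a nonempty discrete set $\Lambda\subset\R^d$, one says that $f+\Lambda$ tiles with weight $w$ if
$$f*\delta_\Lambda(x)=\sum_{\lambda\in\Lambda}f(x-\lambda)=w\quad\text{a.e.}$$
The set $\Lambda$ has bounded density if the number of its points in a unit ball is uniformly bounded.

The periodic tiling conjecture predicts that a tile always has a periodic tiling. It holds for bounded regions in $\R$ (Lagarias and Wang \cite{LW96}) and in $\Z^2$ (Bhattacharya \cite{Bha20}). Greenfeld and Tao \cite{GT24} disproved it in high dimensions, and a counterexample in dimension three is announced in \cite{Ope26}. A finite union of lattice cubes, however aperiodic, still tiles with a lattice once the weight may change. The question considered here allows this change.

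On the line, a nonzero compactly supported function can tile with a set of bounded density only if that set is a finite union of arithmetic progressions (Leptin and M\"uller \cite{LM91}, Kolountzakis and Lagarias \cite{KL96}). Kolountzakis and Lev \cite{KL16}, using a method of Kargaev \cite{Kar82}, found non-periodic tilings by functions of unbounded support. Further ones were obtained in \cite{KL21} from the crystalline measures of Kurasov and Sarnak \cite{KS20}, and Tselishchev \cite{Tse26} recently found compactly supported examples of unbounded density.

The function constructed in \cite{KL16} also tiles with $\Z$. In the last section of that paper, Kolountzakis and Lev ask whether a function that tiles $\R$ always tiles with some finite union of periodic sets, and describe this as a periodic tiling conjecture for functions. Liu showed that it makes no difference to ask for a lattice.

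\begin{thm}[Liu \cite{Liu21}]\label{Liu}
If $f\in L^1(\R^d)$ tiles with a finite union of translated lattices, then it tiles with a lattice, possibly with another weight.
\end{thm}

Liu then asked whether the hypothesis on the translation set can be dropped.

\begin{problem}[\cite{KL16}, \cite{Liu21}]\label{problem}
Must a function that tiles by translations also tile with a lattice, with some weight?
\end{problem}

\subsection{Main results}
\subsubsection{A counterexample on the line}
The answer is negative already in dimension one.

\begin{thm}\label{main}
For every $\eps>0$ there are a set $\Lambda=\{\lambda_n\}_{n\in\Z}\subset\R$, with $|\lambda_n-n|\leq\eps$, and a positive Schwartz function $f$ such that
\begin{enumerate}
\item $f+\Lambda$ tiles with weight $1$;
\item $f$ does not tile with any lattice, or with any finite union of translated lattices, with any weight.
\end{enumerate}
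If $\omega$ is increasing and $\int_1^\infty\omega(t)t^{-2}\,dt<\infty$, one can also have $f(x)=O(e^{-\omega(|x|)})$.
\end{thm}

This comes from the following statement about point sets.

\begin{thm}\label{spectrum}
For every $\eps>0$ there is $\Lambda=\{\lambda_n\}_{n\in\Z}\subset\R$, with $|\lambda_n-n|\leq\eps$, such that $\hat{\delta_\Lambda}=\delta_0$ on $(-\frac14,\frac14)$ and every $\alpha\neq0$ has an integer multiple outside $\supp\hat{\delta_\Lambda}$.
\end{thm}

An open set that meets every lattice away from the origin has infinite measure. So the spectral gaps required here are out of all proportion to the density of $\Lambda$. To create them we regard $\Lambda$ as the zero set of $\cos\pi x-b(x,t)$, where $t$ is a free parameter, and ask that certain Fourier coefficients vanish identically in $t$. They then continue to vanish when $t$ is replaced by a slowly varying function containing a new free parameter. The difficulty is that each such substitution creates new frequencies, whose multiples must be removed in turn. We show that this process can be made to terminate on every bounded range of frequencies.

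\subsubsection{The sharp rate of decay}
In the other direction we prove the following. The proof adapts the argument of Olevskii and Ulanovskii \cite{OU20} relating unit masses to exponential polynomials.

\begin{thm}\label{positive}
Suppose $f\in L^1(\R)$ tiles with a set of bounded density, and the zeros of $\hat f$ are isolated. Then $f$ tiles with a lattice.
\end{thm}

\begin{corollary}\label{sharp}
Let $\omega$ be increasing, with $\omega(e^t)$ convex. The following are equivalent.
\begin{enumerate}
\item Every $f\in L^1(\R)$ with $f(x)=O(e^{-\omega(|x|)})$ that tiles with a set of bounded density also tiles with a lattice.
\item $\int_1^\infty\omega(t)t^{-2}\,dt=\infty$.
\end{enumerate}
\end{corollary}

\subsection{Other applications}
The one-dimensional example settles Problem \ref{problem} in all dimensions.

\begin{corollary}\label{alld}
For every $d\geq1$ there is a positive Schwartz function that tiles $\R^d$ with an arbitrarily small perturbation of $\Z^d$, but with no finite union of translated lattices.
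\end{corollary}

We make no claim about indicator functions, or about compactly supported functions when $d\geq2$.

{\bf Organization.} Section \ref{prelim} collects tools. Section \ref{pf-main} deduces Theorems \ref{main} and \ref{spectrum} and Corollary \ref{alld} from Proposition \ref{step}, which is proved in Section \ref{pf-step}. Theorem \ref{positive} and Corollary \ref{sharp} are proved in Section \ref{pf-positive}.

{\bf Notation.} We write $e(x)=e^{2\pi ix}$, $\T=\R/\Z$ and $\hat f(\xi)=\int f(x)e(-\xi x)\,dx$. A trigonometric polynomial on $\R$ may have arbitrary real frequencies, and its bandwidth is the largest absolute value of a frequency. A \emph{coset} in $\T^r$ always means a coset of the finite group $(\frac13\Z/\Z)^r$.

\section{Preliminaries}\label{prelim}
\subsection{Fourier analysis}
Recall that $f$ tiles with a lattice $L$ if and only if $\hat f$ vanishes on $L^*\setminus\{0\}$, where $L^*$ is the dual lattice.

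\begin{lem}\label{make-f}
Let $\Lambda\subset\R^d$ have bounded density, and let $\hat{\delta_\Lambda}=\delta_0$ on a symmetric open set $O\ni0$. Then there is a positive Schwartz function $f$ such that $f+\Lambda$ tiles with weight $1$ and $\hat f>0$ on $O$. If $d=1$ and $\omega$ is as in Theorem \ref{main}, one can have $f=O(e^{-\omega(|x|)})$.
\end{lem}
\begin{proof}
For $r>0$ take a nonzero real Schwartz function $h$ with spectrum in the ball $B(0,r/2)$, and put $\varphi_r=(h*h(-\cdot))^2$. Then $\varphi_r\geq0$ and $\hat{\varphi_r}\geq0$. The spectrum of $\varphi_r$ lies in $B(0,r)$, $\hat{\varphi_r}>0$ near $0$, and $\varphi_r(x)>0$ for $|x|<1/(4r)$. When $d=1$, a classical construction \cite[Chapter IV]{Koo88} allows $h=O(e^{-\omega(2|x|)})$, and then $\varphi_r=O(e^{-\omega(|x|)})$.

If the closures of $B(0,r)$ and $B(c,r)$ lie in $O$, then $\varphi_r(x)(1+\cos2\pi c\cdot x)$ tiles with $\Lambda$. Choose countably many such functions whose Fourier transforms have no common zero in $O$, including a sequence with $c=0$ and $r\to0$. Add them with rapidly decreasing positive coefficients and normalize.
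\end{proof}

\subsection{Power sums}
Let $E(y)=\prod_i(1-\rho_iy)$ be a non-constant polynomial, with all $\rho_i\neq0$. Put $R(E)=\max|\rho_i|$ and
$$\log E(y)=\sum_{j\geq1}\ell_jy^j,\qquad\ell_j=-\frac1j\sum_i\rho_i^j.$$
If all the arguments of the $\rho_i^j$ are close to $0$, then
\begin{equation}\label{dirichlet}
|\ell_j|\geq R(E)^j/(2j).
\end{equation}
By Dirichlet's theorem on simultaneous approximation, for any positive integers $j_1,\dots,j_s$ there are arbitrarily large $n$ such that \eqref{dirichlet} holds for $j=nj_1,\dots,nj_s$. At the same time, $n$ times each of finitely many given real numbers can be made arbitrarily close to an integer.

\begin{lem}\label{oscillation}
Let $\theta_1,\dots,\theta_q$ be non-constant real-analytic real functions on a bounded connected open set. For all large $M$, every nonnegative function of the form $\Re\sum_na_ne(M\theta_n)$ vanishes identically.
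\end{lem}
\begin{proof}
Group the functions $\pm\theta_n$ modulo constants. The function becomes $h=\sum_ic_ie(M\phi_i)$, where the $\phi_i$ and their pairwise differences are non-constant. By the Riemann--Lebesgue lemma, $\int h=o(|c|)$ and $\int h^2\gtrsim|c|^2$ as $M\to\infty$, uniformly in $c$. Also $\sup|h|\lesssim|c|$. If $h\geq0$, then $\int h^2\leq\sup h\int h$, which forces $c=0$.
\end{proof}

\subsection{Trigonometric polynomials with prescribed averages}
The first lemma is a variant of Lyapunov's convexity theorem.

\begin{lem}\label{convexity}
Let $\K$ be a compact convex set in a Euclidean space and let $\Phi:\T^r\times\K\to\R^m$ be continuous. Suppose that
$$\int_{\T^r}\min_{p\in\K}\langle c,\Phi(y,p)\rangle\,dy<0\quad\text{for all }c\neq0.$$
Then $\int\Phi(y,p(y))\,dy=0$ for some trigonometric polynomial $p:\T^r\to\K$.
\end{lem}
\begin{proof}
By hypothesis there are finitely many step functions $p_i:\T^r\to\K$ such that $0$ is interior to the convex hull of the vectors $w_i=\int\Phi(y,p_i(y))\,dy$. For $w$ in a small closed ball about $0$, write $w=\sum t_i(w)w_i$ with continuous convex weights. Divide $[0,1)$ into consecutive intervals of lengths $t_i(w)$, and let $p^w(y)=p_i(y)$ when the fractional part of $ny_1$ lies in the $i$-th interval. As $n\to\infty$, $\int\Phi(y,p^w(y))\,dy\to w$ uniformly in $w$.

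Fix a large $n$. The map $w\mapsto p^w$ is continuous into $L^1$, so the Fej\'er means of $p^w$ converge in $L^1$ uniformly in $w$. They take values in $\K$. Replacing $p^w$ by a Fej\'er mean of high order, we get a continuous map $w\mapsto\int\Phi$ close to the identity. It has a zero by Brouwer's theorem.
\end{proof}

In the second lemma the number of equations is arbitrary, while the bounds stay fixed.

\begin{lem}\label{analytic}
Let $\K$ be an open convex set in a Euclidean space and let $v:\K\to\R^m$ be a polynomial map, with $0$ interior to the convex hull of $v(\K)$. Then there are $r$, $\sigma>0$ and $C$ with the following property. For every large $n$ there is a trigonometric polynomial $p:\T^r\to\K$ such that
\begin{enumerate}
\item $|p(y+iw)|\leq C$ whenever $2\pi|w|_\infty\leq\sigma$;
\item the Fourier coefficients of $v\circ p$ vanish at all $h\in3\Z^r$ with $|h|_\infty\leq n$.
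\end{enumerate}
\end{lem}
\begin{proof}
The set $v(\K)$ lies in no affine hyperplane, so the images of the differential $Dv$ at finitely many points span $\R^m$. There is a finitely supported probability measure on $\K$ that charges these points and for which $v$ has mean zero. Hence, with $X$ a standard Gaussian variable, there are step functions $\gamma:\R\to\K$ and $\chi_1,\dots,\chi_m$ such that
$$\Psi(u)=\mathbb E\,v\Big(\gamma(X)+\sum u_i\chi_i(X)\Big)$$
satisfies $\Psi(0)=0$ and $D\Psi(0)=I$. Fix $\rho>0$ so small that, for $|u|\leq\rho$, the argument of $v$ stays in a compact convex subset of $\K$ and $\|D\Psi-I\|\leq1/8$. Convolve $\gamma$ and the $\chi_i$ with a narrow Gaussian. They become real-analytic, and $\Psi$ changes arbitrarily little in $C^1$.

Put $X_r(y)=\sqrt{2/r}\sum_{i\leq r}\cos2\pi y_i$. On each coset the summands are independent, with mean $0$ and variance $1/r$. So the distribution of $X_r$ on a coset tends to that of $X$, uniformly over cosets. Let $\Psi(y,u)$ be the average of $v(\gamma\circ X_r+\sum u_i\,\chi_i\circ X_r)$ over the coset of $y$. For a large fixed $r$,
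$$\|D_u\Psi(y,u)-I\|\leq\tfrac14\quad(|u|\leq\rho),\qquad|\Psi(y,0)|\leq\rho/4.$$
Therefore $\Psi(y,u)=0$ has a unique solution $u^*(y)$ in $|u|\leq\rho$. It is real-analytic, constant on cosets, and satisfies $|u^*|\leq\rho/3$.

Let $\Pi_n$ be Fourier truncation to $|h|_\infty\leq n$. Define $\Psi_n$ like $\Psi$, with $\gamma\circ X_r$ and $\chi_i\circ X_r$ replaced by their truncations. By analyticity, $\Psi_n-\Psi$, its $u$-derivative, and $u^*-\Pi_nu^*$ are $O(e^{-cn})$ for some $c>0$. Consider the trigonometric polynomials $u$ of degree at most $n$ that are constant on cosets and satisfy $\|u-\Pi_nu^*\|_2\leq e^{-cn/2}$. For large $n$ they satisfy $|u|\leq\rho$. On this ball the map
$$u\longmapsto\Pi_n\big(u-\Psi_n(\cdot,u)\big)$$
is a $\frac12$-contraction in $L^2$, and it moves the centre by $O(e^{-cn})$. Let $u$ be its fixed point and put
$$p=\Pi_n(\gamma\circ X_r)+\sum u_i\,\Pi_n(\chi_i\circ X_r).$$
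The coset average of $v\circ p$ is $\Psi_n(\cdot,u)$, which gives (2). The Fourier coefficients of $u$ decay exponentially, uniformly in $n$, which gives (1).
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{spectrum}}\label{pf-main}
Fix $\delta=\min(\eps,\frac12)$.

\subsection{Zero sets}
Let $b$ be a real trigonometric polynomial with bandwidth less than $\frac14$ and $\sup|b|<\delta$. Put
\begin{equation}\label{F}
F(x)=1-2b(x)e(x/2)+e(x)=2e(x/2)\big(\cos\pi x-b(x)\big).
\end{equation}
We have $|b(x+iy)|\leq\delta e^{\pi|y|/2}<\cosh\pi y$. By Rouch\'e's theorem, $F$ has exactly one zero $x_n$ in each strip $n\leq\Re x\leq n+1$. It is simple, it is real by symmetry, and $|x_n-n-\frac12|\leq\delta$.

Suppose the frequencies of $F$ lie in $\frac1q\Z$. Then $F(x)=\prod_{n=1}^q(1-e((x-x_n)/q))$. Writing $\log F=\sum_{\xi>0}P_\xi e(\xi x)$ as a formal series, we get
\begin{equation}\label{powersum}
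P_{M/q}=-\frac1M\sum_{n=1}^qe(-Mx_n/q).
\end{equation}
By Poisson summation, the counting measure of the zeros has Fourier transform
\begin{equation}\label{poisson}
\delta_0-\sum_{\xi>0}\xi\big(P_\xi\,\delta_\xi+\overline{P_\xi}\,\delta_{-\xi}\big).
\end{equation}

\subsection{Families and substitutions}
A \emph{family} is a polynomial $b(x,t)=\sum_{j=0}^nb_j(x)t^j$, with $n\geq1$, whose coefficients are real trigonometric polynomials and satisfy $\inf|b_n|>0$. It is \emph{admissible} if its bandwidth is less than $\frac14$ and $\sup|b_0|<\delta$. In that case $\sup|b|<\delta$ on $\R\times J_b$, for some closed interval $J_b$ with $0$ in its interior.

Define $F(x,t)$ by \eqref{F}, and expand formally
$$\log F(x,t)=\sum_{\xi>0}P_\xi(t)e(\xi x),\qquad S(b)=\{\xi:P_\xi\not\equiv0\}.$$
The $P_\xi$ are polynomials. The monomial $t^je(\gamma x)$ is said to have \emph{exponent} $(\gamma,j)$. Let $\M(b)$ be the set of nonempty sums of exponents of $F-1$. It contains all exponents of $\log F$. The frequencies of $F-1$ exceed $\frac14$, so only finitely many elements of $\M(b)$ have frequency below any given bound.

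We say that $\alpha>0$ is \emph{excluded} by $b$ if $N\alpha\notin S(b)$ for some integer $N\geq1$.

For a second family $T$, put $(b\circ T)(x,\tau)=b(x,T(x,\tau))$. This is again a family. A \emph{descendant} of $(\beta,j)\in\M(b)$ is the sum of $(\beta,0)$ and $j$ exponents of $T$. Every element of $\M(b\circ T)$ is a descendant of an element of $\M(b)$, which we call a parent.

Let $\mu=\mu(b)$ be the maximum of $j/\gamma$ over the exponents of $F-1$. The exponents attaining it are the \emph{edge exponents}. The corresponding terms of $F$, together with the constant $1$, form a non-constant polynomial $E(y)$ in $y=te(x/\mu)$, the \emph{edge polynomial}. We use $\ell_j$ for the coefficients of $\log E$. There is $c_b>0$ such that
\begin{equation}\label{deficiency}
\beta-j/\mu\in\{0\}\cup[c_b,\infty)\quad\text{for all }(\beta,j)\in\M(b),
\end{equation}
and the value $0$ occurs only for sums of edge exponents. In particular $\deg P_\xi\leq\mu\xi$, and the coefficient of $t^j$ in $P_{j/\mu}$ is $\ell_j$.

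\begin{lem}\label{stable}
Let $b$ be admissible, $K\geq1$, and let $G\subset(0,\infty)$ be compact and disjoint from $S(b)$. If $T$ has sufficiently small bandwidth and $T(x,0)\in J_b$ for all $x$, then:
\begin{enumerate}
\item $b\circ T$ is admissible and $S(b\circ T)\cap G=\emptyset$;
\item if a descendant of $(\beta,j)$ has frequency at most $K$, then $\beta\leq K$, and this frequency is excluded by $b\circ T$ whenever $\beta$ is excluded by $b$.
\end{enumerate}
The bound on the bandwidth depends only on $b,K,G$.
\end{lem}
\begin{proof}
Let $\eta$ be the bandwidth of $T$. A descendant of $(\beta,j)$ has frequency within $j\eta\leq\mu\beta\eta$ of $\beta$. Since the new logarithm is $\sum P_\xi(T)e(\xi x)$, each point of $S(b\circ T)$ is likewise within $\mu\xi\eta$ of some $\xi\in S(b)$. All the assertions now follow from local finiteness.
\end{proof}

\begin{lem}\label{edge}
Let $\mu'>0$. Suppose every exponent $(\gamma,j)$ of $T$ satisfies $j/\mu'-\gamma\leq1/\mu$, and that equality occurs, but only with $j\geq1$. Write the sum of the terms with equality as $e(-x/\mu)\,T_0(\tau e(x/\mu'))$. Then $\mu(b\circ T)=\mu'$, and the new edge polynomial is $E\circ T_0$.
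\end{lem}
\begin{proof}
A descendant $(\gamma',j')$ of $(\gamma,j)$ satisfies $\gamma'-j'/\mu'\geq\gamma-j/\mu\geq0$. Equality holds throughout exactly when an edge term is combined only with terms of $T_0$.
\end{proof}

\subsection{The iteration}
The main work is in the following statement.

\begin{prop}\label{step}
Let $b$ be an admissible family with rational frequencies, let $G\subset(0,\infty)$ be compact and disjoint from $S(b)$, and let $K\geq1$. Then there is an admissible family $b'$ with rational frequencies such that $S(b')\cap G=\emptyset$ and $b'$ excludes every $\alpha\in(0,K]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Start with the family $b(x,t)=t$ and $G_0=\emptyset$, and apply Proposition \ref{step} for $K=1,2,\dots$. At step $K$ we get a family $b^{(K)}$ with $S(b^{(K)})\cap G_{K-1}=\emptyset$. By compactness there is a compact set $G_K\supset G_{K-1}$, disjoint from $S(b^{(K)})$, whose interior contains a multiple of every $\alpha\in[\frac14,K]$. This set is used in the next step.

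Let $\Lambda_K$ be the zero set associated with $b^{(K)}(\cdot,0)$, shifted by $-\frac12$. By \eqref{poisson}, $\hat{\delta_{\Lambda_K}}=\delta_0$ on the union of $(-\frac14,\frac14)$ and the interior of $\pm G_K$. The $n$-th point of $\Lambda_K$ is within $\delta$ of $n$. Along a subsequence it converges, for every $n$, to a point $\lambda_n$. (We may assume $\eps<\frac12$, so these limits are distinct.) The counting measures converge as tempered distributions, so $\hat{\delta_\Lambda}=\delta_0$ on
$$O=(-\tfrac14,\tfrac14)\cup\bigcup_K\operatorname{int}(\pm G_K).$$
This set contains a nonzero multiple of every $\alpha\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{alld}]
Apply Lemma \ref{make-f} to $\Lambda$ and $O$. Then $\hat f$ is nonzero at some nonzero point of every lattice, so $f$ tiles with no lattice. By Theorem \ref{Liu} it tiles with no finite union of translated lattices.

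In $\R^d$ use the set $\Lambda\times\Z^{d-1}$, and the open set
$$\big((O\setminus\{0\})\times\R^{d-1}\big)\cup(-\tfrac14,\tfrac14)^d.$$
Every lattice contains a vector with nonzero first coordinate, and some nonzero multiple of that vector lies in this set.
\end{proof}

\section{Proof of Proposition \ref{step}}\label{pf-step}
Fix $K$ and $G$. Every substitution below has bandwidth small enough for Lemma \ref{stable}, so the gap $G$ is preserved throughout.

There are three steps. The first deals with frequencies on the edge. The second excludes all frequencies up to $K$, apart from some that are very far out in auxiliary coordinates. The third removes these by induction on their degree in the parameter.

\subsection{The edge}
\begin{lem}\label{kill-edge}
After a substitution with rational frequencies, we may assume that $\ell_{n_0}=0$ for some $n_0$ divisible by all positive integers up to $\mu K$.
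\end{lem}
\begin{proof}
Take a large integer $h$, put $\nu=1/((h+2)\mu)$, and for $c\in\C\setminus\{0\}$ let
$$T=3|c|\tau^{h+1}+2\Re\big(\tau^he(-2\nu x)+c\,\tau^{h+1}e(-\nu x)\big).$$
This is a family with bandwidth $2\nu$ and $T(x,0)=0$. By Lemma \ref{edge}, $\mu'=1/\nu$ and the new edge polynomial is $E(y^h+cy^{h+1})$. The coefficient of $y^{n_0}$ in its logarithm is
$$\sum_j\ell_j\binom{j}{n_0-hj}c^{\,n_0-hj}.$$
Take $n_0=h(h+1)n$, where $n$ is divisible by all positive integers up to $\mu'K$ and, by \eqref{dirichlet}, $\ell_{hn}\ell_{(h+1)n}\neq0$. The sum is then a non-constant polynomial in $c$ with nonzero constant term. Choose $c$ to be one of its roots.
\end{proof}

\subsection{Excluding all but remote frequencies}
Let $\Gamma\subset\R$ be a finitely generated group and $\pi:\Gamma\to\Z^r$ a homomorphism. Write $|\pi\gamma|$ for the $\ell^1$ norm of $\pi(\gamma)$. For $h=\sum_{\gamma\in\Gamma}h_\gamma e(\gamma x)$ put
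$$\|h\|_\sigma=\sup\Big\{\Big|\sum h_\gamma e^{w\cdot\pi\gamma}e(\gamma x)\Big|:x\in\R,\ w\in\R^r,\ |w|_\infty\leq\sigma\Big\}.$$
This norm is submultiplicative, and $|h_\gamma|\leq e^{-\sigma|\pi\gamma|}\|h\|_\sigma$.

We say that an admissible family $b$ is in \emph{state} $(\sigma,B,D,k)$ if one can take $J_b=[-1,1]$ and, for some $\Gamma$ containing the frequencies of $F$ and some $\pi$:
\begin{enumerate}
\item[(a)] $\|F(\cdot,t)-1\|_\sigma\leq B$ for all complex $|t|\leq1$;
\item[(b)] $\pi\gamma=0$ for every edge exponent $(\gamma,j)$;
\item[(c)] if $(\beta,j)\in\M(b)$, $\beta\leq K$, and $\beta$ is not excluded, then $|\pi\beta|\geq D$ and $j\leq k$.
\end{enumerate}

\begin{prop}\label{first}
Let $b$ be as in Lemma \ref{kill-edge}. There are $\sigma,B,k_0$ such that, for every $D\geq1$, some substitution puts $b$ in state $(\sigma,B,D,k_0)$. The new value of $\mu$ and the new edge polynomial do not depend on $D$.
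\end{prop}

\begin{proof}
\emph{Setting up.} Choose a large $q$ such that the frequencies of $F$ lie in $\frac1q\Z$, the number $m=q/\mu$ is an integer with $m\geq3$, and bandwidth $3/q$ is small enough for Lemma \ref{stable}. Fix an irrational $\nu\in(0,1/q)$, and put $z=e(x/q)$ and $\zeta=e(-\nu x)$. Fix $\rho>0$ with $[-6\rho,6\rho]\subset J_b$.

Let $Q_{I,L}(s,U,W)$ be the coefficient of $z^I\zeta^L$ in
$$\log F\big(x,\ s+(U+W\zeta)z^{-1}+(\bar U+\bar W\bar\zeta)z\big).$$
It is a polynomial in $s,U,\bar U,W,\bar W$. Put $L^\pm=\max(\pm L,0)$ and
$$A=A(I,L)=\frac{I-(m-1)L^+-(m+1)L^-}{m-1}.$$
A monomial $s^cU^a\bar U^{a'}W^d\bar W^{d'}$ of $Q_{I,L}$ has $d-d'=L$, and comes from $P_{I'/q}$ with $I'=I+a+d-a'-d'$. Its total degree is at most $I'/m$. This says that
\begin{equation}\label{budget}
(m-1)a+(m+1)a'+2m\min(d,d')+mc\leq(m-1)A.
\end{equation}
Let $W^{[L]}$ mean $W^L$ if $L\geq0$ and $\bar W^{-L}$ otherwise. If $A$ is a nonnegative integer, \eqref{budget} shows that
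\begin{equation}\label{top}
Q_{I,L}=\binom{A+|L|}{A}\ell_{A+|L|}\,U^AW^{[L]}+(\text{terms of degree less than $A$ in }U,\bar U).
\end{equation}

A descendant of an element of $\M(b)$ with frequency at most $K$ involves a monomial $z^i\zeta^l$ with $(i,l)$ in the finite set
$$\mathcal T=\{(i,l):1\leq i\leq2qK,\ |l|\leq\mu K,\ A(i,l)\geq0\}.$$
If $A(i,l)=0$, then $l\neq0$. Put $N_{i,l}=n_0/|l|$ in this case. By \eqref{top} and Lemma \ref{kill-edge},
\begin{equation}\label{boundary}
Q_{N_{i,l}(i,l)}\equiv0.
\end{equation}

For the remaining pairs choose positive integers $n_{i,l}$ divisible by $3(m-1)$. We require that $i\,n_{i,0}$ is independent of $i$, and that, apart from this, the numbers $n_{i,l}A(i,l)$ are distinct. Put $N_{i,l}=n\,n_{i,l}$, with $n$ large, and let $\mathcal X$ be the set of the resulting pairs $(I,L)=N_{i,l}(i,l)$. Distinct elements of $\mathcal X$ have distinct positive integers $A$, and exactly one element $(M,0)$ has $L=0$. By \eqref{dirichlet} we can choose $n$ so that all the coefficients $\ell_{A+|L|}$ are nonzero.

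By \eqref{powersum}, $Q_{M,0}(s,U,0)$ is a power sum over $q$ simple real zeros $x_1,\dots,x_q$, which depend analytically on $|s|,|U|<\rho$. No zero is constant, since $b(x,\cdot)$ is non-constant for every real $x$. So for large $n$, Lemma \ref{oscillation} gives, for every $c\in\C$,
\begin{equation}\label{sign}
\Re\,c\,Q_{M,0}(s,U,0)\geq0\ \text{ for all }|s|,|U|<\rho\quad\Longrightarrow\quad\Re\,c\,Q_{M,0}(s,U,0)\equiv0.
\end{equation}

Fix an integer $H$ larger than $m$ and larger than $\prod_{\mathcal X}A$. Let $\K$ be the open convex set of triples $p=(s,U,W)$, where $s\in\R$, $U(\tau)$ is a complex polynomial of degree less than $H$, $W(\tau)$ is a monic complex polynomial of degree $H$, and $|s|,|U(0)|,|W(0)|<\rho$. Put
$$v_{I,L}(p)=Q_{I,L}\big(s+3\tau^H,U(\tau),W(\tau)\big),$$
where conjugation acts on the coefficients. By \eqref{budget} and $H\geq m$, this polynomial in $\tau$ has degree at most $(H-1)A+H|L|$. Let $V$ be the direct sum, over $\mathcal X$, of the spaces of complex polynomials with these degree bounds, and let $v=(v_{I,L}):\K\to V$.

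\begin{claim*}
The origin is interior to the convex hull of $v(\K)$ in $V$.
\end{claim*}

Suppose that $\Re\sum_{\mathcal X}\mathcal L_{I,L}(v_{I,L})\geq0$ on $\K$, where the $\mathcal L_{I,L}$ are complex linear functionals. We show that they all vanish.

First take the elements of $\mathcal X$ in decreasing order of $A$. Suppose the functionals already treated vanish on all multiples of $\tau^\kappa$, starting with $\kappa=1$. Put $U=u\tau^\kappa U_1$, with $u\in\C$ and $\deg U_1\leq H-1-\kappa$. The terms already treated do not depend on $u$. By \eqref{top}, the part of the whole sum of degree $A$ in $u,\bar u$ is the real part of a nonzero multiple of
$$u^A\,\mathcal L_{I,L}\big(\tau^{\kappa A}U_1^AW^{[L]}\big),$$
and there are no terms of higher degree. The sum is nonnegative for all $u$, so this expression vanishes. The products $U_1^AW^{[L]}$ span all polynomials of degree at most $(H-1-\kappa)A+H|L|$. Hence $\mathcal L_{I,L}$ vanishes on all multiples of $\tau^{\kappa A}$, and we continue with $\kappa A$ in place of $\kappa$. In the end all the functionals vanish on multiples of $\tau^{H-1}$.

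Suppose they are not all zero. Let $k<H$ be the largest exponent for which some $\mathcal L_{I,L}(\tau^k)$ is nonzero, and put
$$\Theta(s,U,W)=\Re\sum_{\mathcal X}\mathcal L_{I,L}(\tau^k)\,Q_{I,L}(s,U,W),\qquad|s|,|U|,|W|<\rho.$$
By \eqref{top} and the distinctness of the $A$, the function $\Theta$ is not independent of $U$.

If $k\geq1$, our nonnegative sum is an affine function of the coefficient of $\tau^k$ in $U(\tau)$. Its linear part is the derivative of $\Theta$ in $U$. That coefficient is unrestricted, so the derivative vanishes identically, a contradiction.

If $k=0$, then $\Theta\geq0$. Setting $W=0$ leaves only the term $(M,0)$, so \eqref{sign} and \eqref{top} give $\mathcal L_{M,0}(1)=0$. The other terms have mean zero under rotation of $W$. Hence $\Theta\equiv0$, again a contradiction. The claim follows.

\emph{The substitution.} Apply Lemma \ref{analytic} to $v$. For any given $D$, we get a trigonometric polynomial $p(y)=(s,U,W)$ on $\T^r$ such that the Fourier coefficients of $v\circ p$ vanish at all the points $N_{i,l}h$ with $h\in\Z^r$, $|h|_1<D$ and $A(i,l)>0$. The number $r$, the strip, and the bound in the strip do not depend on $D$.

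Choose very small $\eta_1,\dots,\eta_r>0$ such that $1,\nu,\eta_1,\dots,\eta_r$ are rationally independent. With $y=(\eta_1x,\dots,\eta_rx)$, let
$$T=s+3\tau^H+(U+W\zeta)z^{-1}+(\bar U+\bar W\bar\zeta)z.$$
Its leading coefficient is $3+2\Re(\zeta z^{-1})\geq1$, so $T$ is a family. Replace $\tau$ by $\kappa_0\tau$, with $\kappa_0>0$ small and independent of $D$, so that $|T|\leq6\rho$ for real $|\tau|\leq1$.

Let $\Gamma$ be generated by $1/q,\nu,\eta_1,\dots,\eta_r$, and let $\pi$ record the coefficients of the $\eta_i$. Property (a) follows from Lemma \ref{analytic}(1). Lemma \ref{edge} applies with $H/\mu'=1/\mu-1/q-\nu$, and equality holds only for the term $\tau^H\zeta z^{-1}$. So the new edge polynomial is $E((\kappa_0y)^H)$, and (b) holds.

Finally, a frequency at most $K$ in $\M(b\circ T)$ has the form $i/q-l\nu+h\cdot\eta$ with $(i,l)\in\mathcal T$. If $A(i,l)=0$, its multiple by $N_{i,l}$ is outside $S(b\circ T)$ by \eqref{boundary}. If $A(i,l)>0$ and $|h|_1<D$, the same is true by the choice of $p$. This proves (c), with $k_0=\lfloor\mu'K\rfloor$.
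\end{proof}

\subsection{Lowering the degree}
A remote frequency has very small Fourier coefficients at its large multiples. We cancel them by terms that are constant in the new parameter. Any new frequency that involves such a term has lower degree.

\begin{prop}\label{lower}
Given $\sigma,B,\mu_0,R_0>0$, there is $D_0\geq1$ with the following property. Suppose $b$ is in state $(\sigma,B,D,k)$, where $D\geq D_0$, $k\geq0$, $\mu(b)<\mu_0$ and $R(E)\geq R_0$. Then some substitution puts $b$ in state $(\sigma/2,B,D,k-1)$, with $\mu<\mu_0$ and $R(E)\geq R_0/20$.
\end{prop}

\begin{proof}
Let $\mathcal B$ be the finite set of frequencies $\beta\leq K$ in $\M(b)$ that are not excluded. We may assume it is nonempty. Below, $C$ denotes constants depending only on $B,\mu_0,R_0$.

\emph{Choosing multiples.} By Dirichlet's theorem there is a sequence $j\to\infty$ along which \eqref{dirichlet} holds and, with $\xi=j/\mu$, there are positive integers $N_\beta$ divisible by $3$ such that
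$$\omega_\beta:=N_\beta\beta-\xi\longrightarrow0\qquad(\beta\in\mathcal B).$$
Since $\ell_j\neq0$, the pair $(\xi,j)$ is a sum of edge exponents. Thus $\xi\in\Gamma$ and $\pi\xi=0$. Let $\Omega=\{\omega_\beta\}$. For large $j$,
\begin{equation}\label{far}
\pi\omega_\beta=N_\beta\,\pi\beta,\qquad|\pi\omega_\beta|\geq D\xi/(2K).
\end{equation}
We need three more facts, valid for large $j$.

(i) \emph{No two elements of $\Omega$ add up to zero.} Suppose $\omega_\beta+\omega_{\beta'}=0$ infinitely often. Then $N_\beta|\pi\beta|=N_{\beta'}|\pi\beta'|$, so $N_\beta/N_{\beta'}$ is constant along a subsequence and equals its limit $\beta'/\beta$. Hence $\omega_\beta=\omega_{\beta'}=0$, contrary to \eqref{far}.

(ii) \emph{If $\beta\in\mathcal B$ and $\gamma$ is a sum of at most $k$ elements of $\pm\Omega$, then $|\pi(\beta+\gamma)|\geq D$.} Indeed, $N_{\beta'}=\xi/\beta'+o(1)$. So for each of the finitely many such sums, $\pi\gamma=\xi w+o(1)$ with a fixed vector $w$. This integer vector either tends to infinity or is eventually zero.

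(iii) \emph{If $|\xi'-\xi|\leq2\max_\Omega|\omega|$, then $\deg P_{\xi'}\leq j-1$, unless $\xi'=\xi$. The leading term of $P_\xi$ is $\ell_jt^j$.} This follows from \eqref{deficiency}.

\emph{The equations.} Put $\delta_\omega=e^{-\sigma|\pi\omega|/2}$, and let $\K$ be the set of $p=(s,(u_\omega)_{\omega\in\Omega})$ with $s\in[-\frac14,\frac14]$, $u_\omega\in\C$ and $\sum|u_\omega|/\delta_\omega\leq\frac18$. For $p\in\K$ and $0\leq g\leq\frac12$ consider
\begin{equation}\label{T}
T=s+g\tau+\sum_{\omega\in\Omega}\big(u_\omega e(\omega x)+\overline{u_\omega}e(-\omega x)\big).
\end{equation}
Then $\|T\|_{\sigma/2}\leq1$ for complex $|\tau|\leq1$, and therefore $\|F(\cdot,T)-1\|_{\sigma/2}\leq B$.

Let $v_\omega(g,p)$ be the coefficient of $e((\xi+\omega)x)$ in $\log F(x,T)$. It is a polynomial in $\tau$, and its degree is at most $j-1$. For the part not involving $u$, this is (iii). A part of order $n\geq1$ in $u,\bar u$ comes from the $n$-th derivative of some $P_{\xi'}$ with $\xi'\leq\xi+(n+1)\max|\omega|$. Its degree is at most $j-n+\mu(n+1)\max|\omega|$, which is less than $j$ once $2\mu\max|\omega|<1$.

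Only powers $(F-1)^n$ with $n\leq4(\xi+1)$ contribute to $v_\omega$. So the coefficients $v_{\omega,i}$ of $\tau^i$ satisfy
\begin{equation}\label{bounds}
|v_{\omega,i}|\leq e^{C\xi}\delta_\omega,\qquad\text{and}\qquad|v_{\omega,i}|\leq e^{C\xi}\delta_\omega^2\quad\text{if }u=0.
\end{equation}
The first bound also holds when $u$ and $\bar u$ are treated as independent variables obeying the same constraint.

Now let $g$ be the following function on $\T^{j+1}$:
$$g(y)=\frac1{10}\Big(3+\cos2\pi y_0+\frac1j\sum_{i=1}^j\cos2\pi y_i\Big)\in\Big[\frac1{10},\frac12\Big].$$
The three values of $\cos2\pi y_i$ on a coset have range at least $\frac32$. Changing one coordinate at a time, we see that each coset contains $j$ points at which the values of $g$ are at least $3/(20j)$ apart.

\begin{claim*}
If $D\geq D_0$ and $j$ is large, then for every nonzero array $(c_{\omega,i})$, with $\omega\in\Omega$ and $0\leq i<j$, the function
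$$y\longmapsto\min_{p\in\K}\ \Re\sum_{\omega,i}c_{\omega,i}\,v_{\omega,i}(g(y),p)$$
has negative average on every coset.
\end{claim*}

Normalize so that $\max|c_{\omega,i}|\delta_\omega=1$, and let the maximum be attained at $(\omega,i)$. Put $\delta_*=\max_\Omega\delta_{\omega'}$. By \eqref{bounds}, the choice $u=0$ gives a value at most $e^{C\xi}\delta_*$. Here the number of terms, at most $j\,\#\mathcal B$, is absorbed for large $j$.

Next take $u_\omega=\epsilon\delta_\omega e^{i\theta}$ with $0<\epsilon\leq\frac1{16}$, and let the other $u_{\omega'}$ vanish. By \eqref{bounds} and Cauchy's estimate in $\epsilon$, the value is at most
$$\epsilon\,\Re\big(e^{i\theta}Z(s,g)\big)+e^{C\xi}(\delta_*+\epsilon^2),$$
where $Z$ is the polynomial given by the linear terms. The linear term of $v_{\omega'}$ is
$$u_\omega P'_{\xi+\omega'-\omega}(s+g\tau)+\overline{u_\omega}\,P'_{\xi+\omega'+\omega}(s+g\tau).$$
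By (i) and (iii), $Z$ has degree at most $j-1$, and only $P_\xi'$ contributes to its terms of that degree. In particular, the coefficient of $s^{j-1-i}g^i$ in $Z$ is
$$\delta_\omega c_{\omega,i}\,j\ell_j\binom{j-1}{i},$$
which has modulus at least $e^{-C\xi}$ by \eqref{dirichlet}.

By Lagrange interpolation, the coefficients of a polynomial of degree less than $j$ are at most $C^j$ times its maximum on any $j$ points of $[-1,1]$ that are $1/(10j)$ apart. Apply this in $s$ and in $g$. In each coset we find a point $y$, and a value of $s$, with $|Z(s,g(y))|\geq e^{-C\xi}$. Choose $\theta$ to make the linear term negative there, and use $u=0$ at the other points of the coset. The coset has $3^{j+1}$ points, so after enlarging $C$ the average is at most
$$e^{C\xi}(\delta_*+\epsilon^2)-\epsilon e^{-C\xi}.$$
Take $\epsilon=e^{-3C\xi}$. By \eqref{far}, $\delta_*\leq e^{-\sigma D\xi/(4K)}$. So the average is negative if $D\geq D_0:=1+24CK/\sigma$. This proves the claim.

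\emph{The substitution.} Fix a large $j$, so that also $\max|\omega|$ is as small as Lemma \ref{stable} requires. Let
$$\mathcal H=\{N_\beta h:\beta\in\mathcal B,\ h\in\Z^{j+1},\ |h|_1\leq k\}\subset3\Z^{j+1}.$$
Apply Lemma \ref{convexity} to the map $\Phi(y,p)=\big(v_{\omega,i}(g(y),p)\,e(-h\cdot y)\big)_{\omega,i,\,h\in\mathcal H}$. A nonzero real functional of $\Phi$ has the form in the claim, with an array $c(y)$ that is constant on cosets and nonzero for almost every $y$. So the hypothesis of the lemma holds. We get a trigonometric polynomial $p:\T^{j+1}\to\K$ such that the Fourier coefficients of every $v_\omega(g(y),p(y))$ vanish on $\mathcal H$.

Choose very small numbers $\eta_0>\eta_1>\dots>\eta_j>0$ that are linearly independent over $\Q$ modulo the rational span of $\Gamma$. Add them to $\Gamma$, with $\pi\eta_i=0$. Let $T$ be given by \eqref{T}, with $g=g(y)$, $p=p(y)$ and $y=(\eta_0x,\dots,\eta_jx)$. This is a family, and $|T|\leq1$ for real $|\tau|\leq1$. Property (a) holds with $\sigma/2$, as noted after \eqref{T}.

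Lemma \ref{edge} applies with $1/\mu'=1/\mu-\eta_0$, and equality holds only for the term $\frac1{20}\tau e(-\eta_0x)$. So the new edge polynomial is $E(y/20)$, property (b) is preserved, and $\mu'<\mu_0$ if $\eta_0$ is small.

It remains to check (c). Take an element of $\M(b\circ T)$ whose frequency is at most $K$ and is not excluded. By Lemma \ref{stable}, it has a parent $(\beta,j')$ with $\beta\in\mathcal B$, and $j'\leq k$. Suppose all $j'$ exponents of $T$ come from $g\tau$. Then the frequency is $\beta+h\cdot\eta$ with $|h|_1\leq k$. Its multiple by $N_\beta$ is $\xi+\omega_\beta+N_\beta h\cdot\eta$, which lies outside $S(b\circ T)$ by construction. This is a contradiction. So at least one of the exponents has degree zero, and the descendant has degree at most $k-1$. Its frequency has $|\pi(\cdot)|\geq D$ by (ii).
\end{proof}

\subsection{Conclusion}
Let $\sigma,B,k_0$ be given by Proposition \ref{first}, and let $\mu_1,E_1$ be the resulting value of $\mu$ and edge polynomial. None of these depends on $D$. Choose $D$ to be at least the threshold $D_0$ of Proposition \ref{lower} for each of the data
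$$\big(2^{-i}\sigma,\ B,\ 2\mu_1,\ 20^{-i}R(E_1)\big),\qquad0\leq i\leq k_0.$$
Apply Proposition \ref{first} with this $D$, and then Proposition \ref{lower} $k_0+1$ times. We reach a family $b$ in a state with $k=-1$. It excludes every frequency up to $K$ in $\M(b)$. Any other $\alpha\in(0,K]$ lies outside $S(b)$, so it is excluded as well.

It remains to make the frequencies rational. Enlarge $G$ to a compact set $G'$, disjoint from $S(b)$, that contains a multiple of every $\alpha\in[\frac14,K]$. Let $\iota$ be a $\Q$-linear map from the rational span of $1$ and the frequencies of $b$ to $\Q$, with $\iota(1)=1$ and with $\iota$ close to the identity on a basis. Replace each frequency $\gamma$ of $b$ by $\iota(\gamma)$, and call the result $b'$.

By Kronecker's theorem, the values of each coefficient of $b'$ are limits of values of the corresponding coefficient of $b$. So $b'$ is an admissible family. Also $S(b')\subset\iota(S(b))$, and $|\iota(\xi)-\xi|/\xi$ is uniformly small on $S(b)$. Hence $S(b')\cap G'=\emptyset$ when $\iota$ is close enough to the identity. Every $\alpha<\frac14$ is excluded automatically. This proves Proposition \ref{step}.\qed

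\section{Proof of Theorem \ref{positive}}\label{pf-positive}
Let $f+\Lambda$ tile, and put $S=\supp\hat{\delta_\Lambda}$. By \cite[Theorem 4.1]{KL16}, $S\subset\{0\}\cup\{\hat f=0\}$. So $S$ is discrete. It is also symmetric, and it suffices to find $\alpha>0$ with all its positive multiples in $S$.

Choose $a>0$ with $S\cap[-a,a]\subset\{0\}$. Since $\delta_\Lambda$ is translation bounded, $\hat{\delta_\Lambda}=\varrho\,\delta_0$ near $[-a,a]$ for some $\varrho$. Let $\chi$ be smooth, equal to $0$ on $(-\infty,a/2]$ and to $1$ on $[a,\infty)$. For $\operatorname{Im}z>0$ put
$$k(z)=-\int\chi(s)e(sz)\frac{ds}s.\qquad\text{Then}\qquad k'(z)=\frac1z\int\chi'(s)e(sz)\,ds.$$
The last integral is entire, equals $1$ at the origin, and decreases rapidly in horizontal strips. So $e^k$ extends to an entire function whose only zero is a simple zero at $0$, and $e^k-1$ decreases rapidly in horizontal strips. Hence
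$$F(z)=\prod_{\lambda\in\Lambda}e^{k(z-\lambda)}$$
is entire, is bounded in horizontal strips, and has zero set $\Lambda$.

In the upper half-plane $F=e^h$, where $h(\cdot+iy)=\delta_\Lambda*k(\cdot+iy)$. This function has spectrum in $S\cap(0,\infty)$, and it tends uniformly to $0$ as $y\to\infty$. For $y<0$, the Fourier transform of $k'(\cdot+iy)$ is $2\pi i(1-\chi(s))e^{-2\pi sy}$. Because of the spectral gap, $F'/F-2\pi i\varrho$ is, on the line $\operatorname{Im}z=y$, the convolution of $\delta_\Lambda$ with the function whose Fourier transform is $2\pi i\chi(-s)e^{-2\pi sy}$. This is bounded for $y\leq-1$. Thus $F$ has exponential type, and its spectrum is compact.

On the other hand, $F=\sum h^n/n!$ shows that the spectrum of $F-1$ lies in the semigroup generated by $S\cap(0,\infty)$, which is discrete. Therefore $F=1+\sum_{\gamma>0}c_\gamma e(\gamma z)$ is a non-constant trigonometric polynomial. Moreover, every frequency of the formal series $\log F$ lies in $S$.

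Identify the group generated by the frequencies of $F$ with $\Z^n$. They generate a pointed cone. Let $\gamma_0$ be the primitive vector on one of its extreme rays. The terms of $\log F$ on this ray are those of $\log E(e(\gamma_0z))$, for a non-constant polynomial $E=\prod(1-\rho_iy)$.

Choose $N_0$ so that no quotient $(\rho_i/\rho_{i'})^{N_0}$ is a root of unity other than $1$. By the Skolem--Mahler--Lech theorem \cite{Lec53}, the sums $\sum_i\rho_i^{N_0j}$ vanish for only finitely many $j$. So for a large multiple $N$ of $N_0$, all positive multiples of $\alpha=N\gamma_0$ lie in $S$. Then $f$ tiles with $\alpha^{-1}\Z$.\qed

\begin{proof}[Proof of Corollary \ref{sharp}]
If the integral converges, (1) fails by Theorem \ref{main}. Suppose it diverges, and let $f=O(e^{-\omega})$ be nonzero. Put $M_n=\sup_{t\geq1}t^ne^{-\omega(t)}$, so that $|\hat f^{(n)}|\leq C^{n+1}M_{n+2}$. By convexity, $\log\sup_n(t^n/M_n)\geq\omega(t)-\log t$ for large $t$. The Denjoy--Carleman theorem \cite[Chapter IV]{Koo88} then shows that $\hat f$ belongs to a quasi-analytic class. At an accumulation point of zeros all its derivatives would vanish, so its zeros are isolated. Now Theorem \ref{positive} applies.
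\end{proof}

\end{document}
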